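\documentclass[oneside,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\pow}{\mathscr{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Lp}{\mathsf{L}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Bor}{\mathsf{Bor}}
\newcommand{\Abs}{\mathsf{Abs}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\SLO}{\mathsf{SLO}}
\newcommand{\BP}{\mathsf{BP}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\DCR}{\mathsf{DC}(\mathbb{R})}
\newcommand{\ACOR}{\mathsf{AC}_\omega(\mathbb{R})}
\newcommand{\NFS}{\lnot\mathsf{FS}}
\newcommand{\pI}{\mathbf{I}}
\newcommand{\pII}{\mathbf{II}}
\newcommand{\bSigma}{\mathbf{\Sigma}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\bDelta}{\mathbf{\Delta}}
\newcommand{\bGamma}{\mathbf{\Gamma}}
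\newcommand{\bN}{\mathbf{N}}
\newcommand{\seqo}{{}^{<\omega}\omega}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\rs}{\restriction}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\imp}{\Rightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Borel reductions and the Semi-Linear Ordering Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Semi-Linear Ordering Principle for Borel reductions is equivalent to the one for continuous reductions, and to the determinacy of all Lipschitz games. The proof needs neither the Baire property nor dependent choice, and it embeds the Lipschitz preorder into the Borel-Wadge preorder. It also shows that determinacy with Borel strategies is equivalent to the Axiom of Determinacy.
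\end{abstract}

\maketitle

\section{Introduction}

The more functions one accepts as reductions, the easier it should be to compare two sets of reals. Given a collection $\F$ of functions from the Baire space $\RR$ into itself, write $A\leq_\F B$ when $A=f^{-1}(B)$ for some $f\in\F$. W.~Wadge \cite{wadge} discovered that under $\AD$, the Axiom of Determinacy, the statement
\begin{equation}\label{eqSLO}
\tag{$\star$} \forall A,B\subseteq\RR\ (A\leq_\F B\ \vee\ \RR\setminus B\leq_\F A)
\end{equation}
already holds when $\F$ is the set $\Lp$ of functions with Lipschitz constant at most $1$. His argument uses only $\AD^\Lp$, the determinacy of the Lipschitz games. One calls \eqref{eqSLO} the \emph{Semi-Linear Ordering Principle} for $\F$ and denotes it by $\SLO^\F$. It becomes formally weaker as $\F$ grows. Thus, writing $\W$, $\D_\xi$ and $\Bor$ for the continuous, the $\bDelta^0_\xi$- and the Borel functions, we have
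\[
\AD^\Lp\imp\SLO^\Lp\imp\SLO^\W\imp\SLO^{\D_2}\imp\SLO^{\D_3}\imp\dots\imp\SLO^\Bor .
\]

A.~Andretta \cite{andrettaequiv,andrettamore} reversed the first three implications, assuming $\DCR$ and the statement $\BP$ that every set of reals has the Baire property. For the third one he used the backtrack game, which is specific to $\D_2$. Andretta and D.~A.~Martin \cite{am} and L.~Motto Ros \cite{mramenable} showed that under $\AD+\DCR$ the hierarchies induced by $\Bor$ and by each $\D_\xi$ have the same shape as the Wadge hierarchy. This suggests the following problem, which goes back to \cite{am}.

\begin{question}\label{q1}
Does $\SLO^\Bor$ imply $\SLO^\W$, at least in the presence of $\BP+\DCR$?
\end{question}

To our knowledge the answer was unknown even for $\D_3$ in place of $\Bor$. In \cite[Question 2]{mrgames} Motto Ros asked a weaker question: under $\BP+\DCR$, does the determinacy of his games for the functions which are continuous on a $\bDelta^0_\xi$-partition imply Wadge determinacy? He recorded it as open for every $\xi\geq3$.

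We will prove that the answer to both questions is positive. In fact \emph{all the principles displayed above are equivalent in $\ZF+\ACOR$} (Theorem \ref{thmmain}). The reason is a structural fact which does not depend on any determinacy: there is a single map $\Omega\colon\RR\to\RR$ such that
\[
A\leq_\Lp B\iff\Omega^{-1}(A)\leq_\Bor\Omega^{-1}(B)
\]
for all $A,B\subseteq\RR$. The same map shows that $\AD$ follows from its apparent weakening in which arbitrary Borel functions are allowed as strategies. This was proved by A.~Blass \cite{blass} for continuous functions. A.~S.~Kechris \cite{kechrisstrategies} proved it for much larger classes of functions, but only in $L(\RR)$.

Our starting point is the key idea of \cite{mramenable}. There a set of reductions is controlled through its \emph{characteristic set}, an algebra of sets which is preserved by all the reductions, and by changes of topology whose bases stay inside that algebra. These tools were used to describe a hierarchy once $\SLO^\Lp$ is assumed. We will use them to recover $\SLO^\Lp$. The $k$-th move of a player will be hidden in a partition which lies $k+1$ Borel levels above the characteristic set. A reduction preserves each of these levels, so it is too simple to read a move before its time, and a sequence of changes of topology turns it into a strategy.

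Section \ref{secliftings} isolates the property of $\Omega$ that we need and derives its consequences. In Section \ref{sectopology} we obtain such a map for each $\D_\xi$, and in Section \ref{secabsolute} we obtain one for a class of functions properly containing $\Bor$. The main results are collected in Section \ref{secequivalence}. Section \ref{secbeyond} deals with larger reducibilities, for which our results are partial.

Several ingredients have precedents. The constructions in Sections \ref{sectopology} and \ref{secabsolute} are forms of jump inversion, as in the work of Friedberg \cite{friedberg} on the Turing jump and of Thomason \cite{thomason} on the hyperjump. Kihara and Montalb\'an \cite{km} used jump inversion to move between different levels of the Borel Wadge hierarchy. Closed auxiliary games were applied to Wadge theory by Louveau and Saint Raymond \cite{lsr}. Finally, for the special problem of recognizing \emph{complete} sets in a projective pointclass, Borel reductions were replaced by continuous ones by Kechris \cite{kechriscomplete}, Sabok \cite{sabok} and Pawlikowski \cite{pawlikowski}.

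\section{Preliminaries}\label{secprelim}

We work in $\ZF+\ACOR$, and any further axiom is displayed in the statement which uses it. In particular every Borel set has a Borel code, and all the results are also theorems of $\ZFC$. Our reference for Descriptive Set Theory is \cite{kechris}. Section \ref{secabsolute} also uses the basic facts on relative constructibility and Cohen forcing.

\subsection{Notation}

We put $\RR={}^\omega\omega$ and $\neg A=\RR\setminus A$. For $s\in\seqo$, the length of $s$ is $\lh(s)$, and $\bN_s=\{x\in\RR\mid s\subseteq x\}$. The constant sequence with value $0$ is $\vec0$. The real $x\oplus y$ has $x(n)$ in position $2n$ and $y(n)$ in position $2n+1$, and we put $\pi_0(x\oplus y)=x$ and $\pi_1(x\oplus y)=y$. We also fix a homeomorphism $u\mapsto\langle u_{k,m}\mid k,m\in\omega\rangle$ of $\RR$ onto ${}^{\omega\times\omega}\RR$. The \emph{fibers} of a function $g\colon\RR\to\omega$ are the sets $g^{-1}(\{m\})$.

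A function $\ell\colon\RR\to\RR$ belongs to $\Lp$ if $\ell(x)\rs n$ depends only on $x\rs n$, for every $n$. It is a \emph{contraction} if even $\ell(x)\rs(n+1)$ depends only on $x\rs n$. Every contraction has a fixed point. For $1\leq\xi<\omega_1$, the set $\D_\xi$ consists of the functions $f$ such that $f^{-1}(S)\in\bSigma^0_\xi$ for all $S\in\bSigma^0_\xi$. Thus $\D_1=\W$, and $\D_\xi\subseteq\D_\eta$ whenever $\xi\leq\eta$.

\subsection{Reducibilities}

Following \cite{mramenable}, we call $\F\subseteq{}^\RR\RR$ a \emph{set of reductions} if it contains $\Lp$, is closed under composition, and is a surjective image of $\RR$. Its \emph{characteristic set} is
\[
\Delta_\F=\{A\subseteq\RR\mid A\leq_\F\bN_{\langle0\rangle}\}.
\]
For example $\Delta_{\D_\xi}=\bDelta^0_\xi$ and $\Delta_\Bor=\bDelta^1_1$. For a pointclass $\bGamma$ we write $\SLO^\F(\bGamma)$ for the restriction of \eqref{eqSLO} to $A,B\in\bGamma$.

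\subsection{Games}

Let $C\subseteq\RR\times\RR$. In the game $G(C)$ the players $\pI$ and $\pII$ alternately choose natural numbers $x(0),y(0),x(1),y(1),\dots$, and $\pII$ wins if $(x,y)\in C$. Strategies for $\pII$ correspond to functions $x\mapsto y$ in $\Lp$, and strategies for $\pI$ correspond to contractions $y\mapsto x$. The \emph{Lipschitz game} $G_\Lp(A,B)$ is $G(C)$ for
\[
C=\{(x,y)\mid x\in A\iff y\in B\}.
\]
The axiom $\AD^\Lp$ says that all Lipschitz games are determined, and $\AD^\Lp(\bGamma)$ is its restriction to $A,B\in\bGamma$. A winning strategy for $\pII$ witnesses $A\leq_\Lp B$, and one for $\pI$ witnesses $\neg B\leq_\Lp A$. Hence $\AD^\Lp(\bGamma)$ implies $\SLO^\F(\bGamma)$ for every set of reductions $\F$.

As in \cite{kechrisstrategies}, we let $\AD(\F)$ be the statement that for every $C\subseteq\RR\times\RR$ there is $f\in\F$ such that
\[
\forall x\ (x,f(x))\in C\quad\text{or}\quad\forall y\ (f(y),y)\notin C.
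\]
If $\Lp\subseteq\F$, this is a consequence of $\AD$.

\section{Liftings}\label{secliftings}

Think of a map $\Omega\colon\RR\to\RR$ as a way of coding reals, in which $u$ is a code for $\Omega(u)$. A function $f$ acting on codes need not respect this coding. We ask that it nevertheless behave like a Lipschitz function on a suitable supply of codes.

\begin{defin}\label{deflifting}
A map $\Omega\colon\RR\to\RR$ is a \emph{lifting} for $\F\subseteq{}^\RR\RR$ if for every $f\in\F$ there is $\ell\in\Lp$ such that
\begin{equation}\label{eqlifting}
\tag{$*$}\forall x\in\RR\ \exists u\in\RR\ \bigl(\Omega(u)=x\ \wedge\ \Omega(f(u))=\ell(x)\bigr).
\end{equation}
A map $\Omega\colon\RR\to\RR$ is \emph{exact} if for every $\ell\in\Lp$ there is $f\in\Lp$ such that $\Omega\circ f=\ell\circ\Omega$.
\end{defin}

A lifting for $\F$ is also a lifting for every subset of $\F$.

\begin{proposition}\label{propembedding}
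Let $\Omega$ be an exact lifting for a set of reductions $\F$. Then for all $A,B\subseteq\RR$
\[
A\leq_\Lp B\iff\Omega^{-1}(A)\leq_\F\Omega^{-1}(B).
\]
\end{proposition}

\begin{proof}
Suppose that $\ell\in\Lp$ reduces $A$ to $B$. Any $f\in\Lp\subseteq\F$ with $\Omega\circ f=\ell\circ\Omega$ then reduces $\Omega^{-1}(A)$ to $\Omega^{-1}(B)$.

Conversely, let $f\in\F$ reduce $\Omega^{-1}(A)$ to $\Omega^{-1}(B)$, and let $\ell$ satisfy \eqref{eqlifting}. Given $x$, take $u$ as in \eqref{eqlifting}. Then
\[
x\in A\iff u\in\Omega^{-1}(A)\iff f(u)\in\Omega^{-1}(B)\iff\ell(x)\in B.\qedhere
\]
\end{proof}

To obtain strategies for both players, we assign the even digits of $\Omega$ to $\pI$ and the odd digits to $\pII$.

\begin{lemma}\label{lemmastrategies}
Let $\Omega$ be a lifting for $\F$, and put $\Phi=\pi_0\circ\Omega$ and $\Psi=\pi_1\circ\Omega$. For every $f\in\F$ the following hold.
\begin{enumerate}[i)]
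\item Player $\pII$ has a strategy all of whose runs have the form $(\Phi(u),\Psi(f(u)))$ for some $u\in\RR$.
\item Player $\pI$ has a strategy all of whose runs have the form $(\Phi(f(v)),\Psi(v))$ for some $v\in\RR$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell$ satisfy \eqref{eqlifting}, and put
\[
\tau(x)=\pi_1(\ell(x\oplus\vec0)),\qquad\sigma(y)=\pi_0(\ell(\vec0\oplus y)).
\]
The number $\tau(x)(n)$ depends only on the first $2n+2$ digits of $x\oplus\vec0$, hence only on $x\rs(n+1)$. The number $\sigma(y)(n)$ depends only on the first $2n+1$ digits of $\vec0\oplus y$, hence only on $y\rs n$. So $\tau$ is a strategy for $\pII$ and $\sigma$ is a strategy for $\pI$. The required $u$ and $v$ come from applying \eqref{eqlifting} to $x\oplus\vec0$ and to $\vec0\oplus y$, respectively.
\end{proof}

\begin{theorem}\label{thmtransfer}
Let $\Omega$ be a lifting for $\F$.
\begin{enumerate}[i)]
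\item If $\bGamma$ is a pointclass closed under preimages by continuous functions and by $\Omega$, then $\SLO^\F(\bGamma)$ implies $\AD^\Lp(\bGamma)$. In particular, $\SLO^\F$ implies $\AD^\Lp$.
\item $\AD(\F)$ implies $\AD$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Phi$ and $\Psi$ be as in Lemma \ref{lemmastrategies}.

For \textit{i)}, let $A,B\in\bGamma$ and compare the sets $\Phi^{-1}(A)$ and $\Psi^{-1}(B)$, which are in $\bGamma$. If $f\in\F$ reduces $\Phi^{-1}(A)$ to $\Psi^{-1}(B)$, then $\Phi(u)\in A\iff\Psi(f(u))\in B$ for all $u$. So the strategy in Lemma \ref{lemmastrategies}.\textit{i)} wins $G_\Lp(A,B)$ for $\pII$. If $f\in\F$ reduces $\neg\Psi^{-1}(B)$ to $\Phi^{-1}(A)$, then $\Phi(f(v))\in A\iff\Psi(v)\notin B$ for all $v$. So the strategy in Lemma \ref{lemmastrategies}.\textit{ii)} wins for $\pI$.

For \textit{ii)}, given $C$ apply $\AD(\F)$ to $C'=\{(u,v)\mid(\Phi(u),\Psi(v))\in C\}$. If $(u,f(u))\in C'$ for all $u$, the first strategy wins $G(C)$ for $\pII$. If $(f(v),v)\notin C'$ for all $v$, the second one wins $G(C)$ for $\pI$.
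\end{proof}

Exactness is easily arranged. Fix a recursive enumeration $\langle t_i\mid i\in\omega\rangle$, without repetitions, of the nonempty elements of $\seqo$, such that $t_i\subseteq t_j$ implies $i\leq j$. For $c\in\RR$ define $\ell_c\in\Lp$ by
\[
\ell_c(x)(n)=c(i),\quad\text{where }t_i=x\rs(n+1).
\]
Every member of $\Lp$ is $\ell_c$ for exactly one $c$. Let $c_0$ be the recursive real with $\ell_{c_0}=\id$. For any $H\colon\RR\to\RR$ define $\widehat H\colon\RR\to\RR$ by
\[
\widehat H(c\oplus u)=\ell_c(H(u)).
\]

\begin{lemma}\label{lemmaexact}
For every $H$ the map $\widehat H$ is exact, and $\widehat H(c_0\oplus u)=H(u)$ for all $u$.
\end{lemma}

\begin{proof}
Given $\ell\in\Lp$, let $c^*$ be the code of $\ell\circ\ell_c$. The number $c^*(i)$ depends only on the numbers $c(j)$ with $t_j\subseteq t_i$, hence only on $c\rs(i+1)$. Therefore $f(c\oplus u)=c^*\oplus u$ defines a function in $\Lp$, and $\widehat H\circ f=\ell\circ\widehat H$. The last assertion is immediate.
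\end{proof}

\section{Changes of topology}\label{sectopology}

Fix $1\leq\xi<\omega_1$. We will construct a lifting for $\D_\xi$ by climbing the levels $\bDelta^0_{\xi+1},\bDelta^0_{\xi+2},\dots$ above its characteristic set. We need the following form of Kuratowski's theorem, which is \cite[Lemma 5.1]{mramenable} (see also \cite[22.18 and 22.20]{kechris}). Its last clause is the essential one.

\begin{lemma}\label{lemmatopology}
Let $1\leq\eta<\omega_1$, and let countably many $\bDelta^0_\eta$ subsets of $\RR$ be given. There is a Polish topology on $\RR$ which refines the usual one, makes the given sets clopen, and has a countable basis of clopen sets which are $\bDelta^0_\eta$ in the usual topology.
\end{lemma}

\begin{defin}
A function $R\colon\RR\to\RR$ is \emph{$\xi$-graded} if, for every $k\in\omega$, the fibers of $u\mapsto R(u)(k)$ belong to $\bDelta^0_{\xi+k+1}$.
\end{defin}

If $R$ is $\xi$-graded and $f\in\D_\xi$, then $R\circ f$ is $\xi$-graded, because $f\in\D_{\xi+k+1}$ for every $k$. Moreover $\widehat R$ is $\xi$-graded. Indeed, $\widehat R(c\oplus u)(k)=m$ holds if and only if there is $i$ such that $R(u)\rs(k+1)=t_i$ and $c(i)=m$. So the fibers of this digit are countable unions of $\bDelta^0_{\xi+k+1}$ sets. Since they partition $\RR$, they are $\bDelta^0_{\xi+k+1}$.

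For each $k$ fix a $\bSigma^0_{\xi+k}$ set $U_k\subseteq\RR\times\RR$ which is universal for the $\bSigma^0_{\xi+k}$ subsets of $\RR$. Define $\Lambda_\xi\colon\RR\to\RR$ by
\[
\Lambda_\xi(u)(k)=
\begin{cases}
\text{the least $m$ such that }(u_{k,m},u)\in U_k&\text{if there is one,}\\
0&\text{otherwise.}
\end{cases}
\]
Each fiber of the $k$-th digit is a finite Boolean combination of $\bSigma^0_{\xi+k}$ sets, so $\Lambda_\xi$ is $\xi$-graded. The next Lemma says that it can imitate any function which is one level simpler.

\begin{lemma}\label{lemmadiagonal}
For each $k\in\omega$ let $g_k\colon\RR\to\omega$ have its fibers in $\bSigma^0_{\xi+k}$. Then there is $u\in\RR$ such that $\Lambda_\xi(u)(k)=g_k(u)$ for every $k$.
\end{lemma}

\begin{proof}
By $\ACOR$, choose $u$ so that for all $k,m$ the section of $U_k$ at $u_{k,m}$ is $g_k^{-1}(\{m\})$. Then $(u_{k,m},u)\in U_k$ if and only if $m=g_k(u)$.
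\end{proof}

\begin{theorem}\label{thmsection}
For every $\xi$-graded function $R$ there is $I\colon\RR\to\RR$ such that $\Lambda_\xi\circ I=\id$ and $R\circ I\in\Lp$.
\end{theorem}

\begin{proof}
We first replace $\RR$ by a tree of countable partitions.

\begin{claim}\label{claimpartitions}
There are countable partitions $\Q_k$ ($k\in\omega$) of $\RR$ into nonempty sets such that:
\begin{enumerate}[a)]
\item $\Q_k\subseteq\bDelta^0_{\xi+k+1}$, and $\Q_{k+1}$ refines $\Q_k$;
\item $u\mapsto\Lambda_\xi(u)(k)$ and $u\mapsto R(u)(k)$ are constant on each member of $\Q_k$;
\item if $C_0\supseteq C_1\supseteq\dots$ and $C_k\in\Q_k$ for every $k$, then $\bigcap_kC_k$ is a singleton.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the Claim]
For each $j$ apply Lemma \ref{lemmatopology}, with $\eta=\xi+j+1$, to the fibers of the $j$-th digits of $\Lambda_\xi$ and of $R$. We get a topology $\tau_j$ with a countable clopen basis $\B_j\subseteq\bDelta^0_{\xi+j+1}$. Let $d_j$ be a complete metric for $\tau_j$. (These objects are coded by reals, so $\ACOR$ suffices to choose them for all $j$.)

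For every $i$, the members of $\B_j$ of $d_j$-diameter at most $2^{-i}$ cover $\RR$. Making them disjoint in the usual way, we obtain a countable partition $\mathcal P_{j,i}$ of $\RR$ into $\tau_j$-clopen $\bDelta^0_{\xi+j+1}$ sets of $d_j$-diameter at most $2^{-i}$. Let $\Q_k$ consist of the nonempty members of the common refinement of these finitely many partitions:
\begin{itemize}
\item $\mathcal P_{j,i}$, for $i,j\leq k$;
\item the partitions into fibers of the $j$-th digits of $\Lambda_\xi$ and of $R$, for $j\leq k$;
\item $\{\bN_s\mid\lh(s)=k\}$.
\end{itemize}
Conditions a) and b) are clear.

For c), pick $w_k\in C_k$ for every $k$. For each $j$ the sequence $\langle w_k\mid k\in\omega\rangle$ is $d_j$-Cauchy, so it converges in $\tau_j$. Since every $\tau_j$ refines the usual topology, all these limits are the same point $w$. Each $C_k$ is a finite intersection of sets, every one of which is closed in some $\tau_j$ and contains $w_n$ for all $n\geq k$. Hence $w\in C_k$. The last item in the list guarantees uniqueness.
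\renewcommand{\qedsymbol}{$\square$ \textit{Claim}}
\end{proof}

Consider the following auxiliary game. In round $k$, player $\pI$ chooses $a_k\in\omega$. Player $\pII$ must answer with a set $C_k\in\Q_k$ on which the $k$-th digit of $\Lambda_\xi$ has value $a_k$, and such that $C_k\subseteq C_{k-1}$ if $k>0$. She wins if she can move in every round. The game is closed for $\pII$ and the moves come from a countable set, so it is determined by the Gale--Stewart Theorem.

\begin{claim}
Player $\pI$ has no winning strategy.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $\sigma$ be a strategy for $\pI$, regarded as a function of the previous moves of $\pII$ and defined on all sequences $(C_0,\dots,C_{k-1})$ with $C_j\in\Q_j$. For $u\in\RR$ let $C_k(u)$ be the member of $\Q_k$ containing $u$, and put
\[
g_k(u)=\sigma(C_0(u),\dots,C_{k-1}(u)).
\]
The function $g_0$ is constant. For $k>0$, every fiber of $g_k$ is a union of members of $\Q_{k-1}$, hence is $\bSigma^0_{\xi+k}$. By Lemma \ref{lemmadiagonal} there is $u$ with $\Lambda_\xi(u)(k)=g_k(u)$ for all $k$.

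Let $\pII$ play $C_0(u),C_1(u),\dots$ against $\sigma$. In round $k$ player $\pI$ plays $g_k(u)=\Lambda_\xi(u)(k)$, so $C_k(u)$ is a legal answer by b). Thus $\sigma$ is not winning.
\renewcommand{\qedsymbol}{$\square$ \textit{Claim}}
\end{proof}

Fix a winning strategy for $\pII$. Given $x\in\RR$, let $C_0,C_1,\dots$ be its answers to $x(0),x(1),\dots$, and let $I(x)$ be the unique point of $\bigcap_kC_k$. The rules of the game give $\Lambda_\xi(I(x))=x$. By b), the number $R(I(x))(k)$ depends only on $C_k$, hence only on $x\rs(k+1)$. Therefore $R\circ I\in\Lp$.
\end{proof}

\begin{corollary}\label{corbounded}
The Borel function $\widehat{\Lambda_\xi}$ is an exact lifting for $\D_\xi$.
\end{corollary}

\begin{proof}
Exactness is Lemma \ref{lemmaexact}. Let $f\in\D_\xi$. The function $R(w)=\widehat{\Lambda_\xi}(f(c_0\oplus w))$ is $\xi$-graded. Take $I$ as in Theorem \ref{thmsection}. Then \eqref{eqlifting} holds for $\ell=R\circ I$, as witnessed by $u=c_0\oplus I(x)$.
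\end{proof}

\section{Absolute functions}\label{secabsolute}

Corollary \ref{corbounded} and Theorem \ref{thmtransfer} already settle the problem for each $\D_\xi$. To treat all Borel functions at once we must leave the Borel context.

\begin{remark}
No Borel function $\Omega$ is a lifting for $\Bor$. Otherwise $\Omega$ would be onto, and the preimages of $\{\vec0\}$ and of $\bN_{\langle0\rangle}$ would be Borel sets different from $\emptyset$ and $\RR$. They would therefore be Borel reducible to each other. The second half of the proof of Proposition \ref{propembedding} would then give $\{\vec0\}\leq_\Lp\bN_{\langle0\rangle}$, which is false.
\end{remark}

Let $\ZFC^-$ be $\ZFC$ without the Power Set Axiom, formulated with Collection and with the well-ordering theorem.

\begin{defin}
A function $f\colon\RR\to\RR$ is \emph{absolute in} $p\in\RR$ if there is a formula $\vartheta$ with the following property: whenever $M$ is a transitive model of $\ZFC^-$ and $p,x\in M$ are reals, $f(x)$ belongs to $M$ and is the only $y\in M$ such that $M\models\vartheta(p,x,y)$. We denote by $\Abs$ the set of the functions which are absolute in some real.
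\end{defin}

The evaluation of Borel codes is absolute for transitive models of $\ZFC^-$. So a Borel function $f$ is absolute in any real which lists codes for the sets $\{x\mid f(x)(n)=m\}$. Clearly $\Abs$ is closed under composition and is a surjective image of $\RR$. Hence it is a set of reductions containing $\Bor$. The inclusion is proper: by Mostowski's Absoluteness Theorem, $\Delta_\Abs$ contains every analytic set.

For $p\in\RR$ let $\theta_p$ be the least ordinal $\theta$ such that $L_\theta[p]\models\ZFC^-$, and put $M_p=L_{\theta_p}[p]$. Such an ordinal exists, since $\omega_1^{L[p]}$ is one. Every element of $M_p$ is definable in $M_p$ from $p$. Indeed, the definable elements form an elementary substructure, and by condensation and the minimality of $\theta_p$ this substructure is isomorphic to $M_p$ by a map fixing $p$.

Enumerate as $\langle\chi_n\mid n\in\omega\rangle$ the formulas with two free variables. Let
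\[
D^p_n=\{s\in\seqo\mid M_p\models\chi_n(s,p)\}
\]
if this set is dense in the Cohen forcing $\seqo$, and let $D^p_n=\seqo$ otherwise. We record two properties.
\begin{enumerate}[(1)]
\item Every dense subset of $\seqo$ which belongs to $M_p$ is one of the sets $D^p_n$.
\item For all $n$ and $s$ there is a formula $\chi_{n,s}$, independent of $p$, such that $s\in D^p_n$ if and only if $M_p\models\chi_{n,s}(p)$.
\end{enumerate}
Let $e^p_n(s)$ be the first extension of $s$ which lies in $D^p_n$, with respect to a fixed recursive enumeration of $\seqo$. Given $p,z\in\RR$, define by recursion
\[
k_{-1}=-1,\qquad k_n=\lh\bigl(e^p_n(z\rs(k_{n-1}+1))\bigr),
\]
and put
\[
\Xi(p\oplus z)=\langle z(k_n)\mid n\in\omega\rangle .
\]
Thus $\Xi$ skips the digits which a generic real would spend on meeting dense sets, and reads the digits in between. It is a total function, and it satisfies:
\begin{enumerate}[(3)]
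\item each digit of $\Xi(p\oplus z)$ is determined by finitely many digits of $z$ together with finitely many truth values of statements of the form $s\in D^p_n$.
\end{enumerate}
The graph of $\Xi$ is $\bSigma^1_2$. To compute $\Xi(p\oplus z)$ it is enough to find a real coding a well-founded model isomorphic to $M_p$, and apart from well-foundedness this is a Borel condition on that real and $p$.

\begin{lemma}\label{lemmageneric}
For every $p\in\RR$ there is $J\colon\RR\to\RR$ such that $\Xi\circ J=\id$, and such that both $g\circ J$ and $\Xi\circ g\circ J$ are continuous whenever $g$ is absolute in $p$.
\end{lemma}

\begin{proof}
Given $x\in\RR$, let $s_0=\emptyset$ and $s_{n+1}=e^p_n(s_n)\conc x(n)$. Put $z_x=\bigcup_ns_n$ and $J(x)=p\oplus z_x$. By induction on $n$, the numbers $k_n$ computed from $p$ and $z_x$ satisfy $s_n=z_x\rs(k_{n-1}+1)$ and $z_x(k_n)=x(n)$. Hence $\Xi(J(x))=x$.

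The map $x\mapsto z_x$ is continuous. By (1) its range is contained in the set $Z$ of the Cohen generic reals over $M_p$. It is therefore enough to show that $z\mapsto g(p\oplus z)$ and $z\mapsto\Xi(g(p\oplus z))$ are continuous on $Z$.

For $z\in Z$, the extension $M_p[z]$ is a transitive model of $\ZFC^-$ of height $\theta_p$. By the Forcing Theorem, for each formula $\psi$ the truth value of
\[
M_p[z]\models\psi(p,z)
\]
is a locally constant function of $z\in Z$. Write $g(p\oplus z)=q\oplus w$. Since $g$ is absolute in $p$, the reals $q$ and $w$ are defined in $M_p[z]$ from $p$ and $z$ by formulas which do not depend on $z$. So their digits are locally constant on $Z$. This proves the first assertion.

For the second one, by (2) and (3) it remains to check that for each formula $\chi$ the truth value of $M_q\models\chi(q)$ is locally constant on $Z$. The class $L[q]$ computed in $M_p[z]$ is $L_{\theta_p}[q]$, and it satisfies $\ZFC^-$. Therefore $\theta_q\leq\theta_p$. It follows that $M_q\models\chi(q)$ if and only if the following statement holds in $M_p[z]$:
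\begin{quote}
either some level $L_\theta[q]$ satisfies $\ZFC^-$, and the first such level satisfies $\chi(q)$; or no level satisfies $\ZFC^-$, and $\chi(q)$ holds relativized to the class $L[q]$.
\end{quote}
Once $q$ is replaced by its definition, this is a formula $\psi(p,z)$ which does not depend on $z$. Its truth value is locally constant, as required.
\end{proof}

\begin{theorem}\label{thmlifting}
The function $\Omega=\widehat{\Lambda_1\circ\Xi}$ is an exact lifting for $\Abs$, and its graph is $\bDelta^1_2$.
\end{theorem}

\begin{proof}
The graph of $\Omega$ is $\bSigma^1_2$, hence $\bDelta^1_2$ because $\Omega$ is total. Exactness follows from Lemma \ref{lemmaexact}.

Let $f$ be absolute in $p$, and write
\[
f(c_0\oplus v)=g_0(v)\oplus g_1(v).
\]
Both $g_0$ and $g_1$ are absolute in $p$. If $J$ is given by Lemma \ref{lemmageneric}, then the function
\[
h(w)=g_0(J(w))\oplus\Xi(g_1(J(w)))
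\]
is continuous. Hence $R=\widehat{\Lambda_1}\circ h$ is $1$-graded. For every $w$ we have
\[
\Omega\bigl(f(c_0\oplus J(w))\bigr)=\ell_{g_0(J(w))}\bigl(\Lambda_1(\Xi(g_1(J(w))))\bigr)=R(w).
\]
By Theorem \ref{thmsection} there is $I$ such that $\Lambda_1\circ I=\id$ and $\ell=R\circ I\in\Lp$. Given $x$, put $u=c_0\oplus J(I(x))$. Then
\[
\Omega(u)=\Lambda_1(\Xi(J(I(x))))=x\quad\text{and}\quad\Omega(f(u))=R(I(x))=\ell(x).
\]
This is \eqref{eqlifting}.
\end{proof}

\section{The equivalence of the ordering principles}\label{secequivalence}

We can now answer Question \ref{q1}. The next Theorem applies to every set of reductions consisting of Borel functions, whether or not it is Borel-amenable in the sense of \cite{mramenable}.

\begin{theorem}\label{thmmain}
Let $\F\subseteq\Abs$ be a set of reductions, for instance $\F=\Bor$, and let $\Omega$ be the function of Theorem \ref{thmlifting}.
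\begin{enumerate}[i)]
\item The map $A\mapsto\Omega^{-1}(A)$ commutes with complementation and is an embedding of $\langle\pow(\RR),\leq_\Lp\rangle$ into $\langle\pow(\RR),\leq_\F\rangle$.
\item The principles $\SLO^\F$, $\SLO^\W$, $\SLO^\Lp$ and $\AD^\Lp$ are equivalent.
\item $\AD(\F)$ is equivalent to $\AD$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thmlifting}, $\Omega$ is an exact lifting for $\F$, for $\W$ and for $\Lp$. Part \textit{i)} follows from Proposition \ref{propembedding}. By Theorem \ref{thmtransfer}, each of the three ordering principles in \textit{ii)} implies $\AD^\Lp$, and $\AD(\F)$ implies $\AD$. The converse implications were noted in Section \ref{secprelim}.
\end{proof}

Let $\AD^\W$ be the determinacy of the Wadge games. Let $\AD^\W_\xi$ be the determinacy of the games introduced in \cite{mrgames} for the set $\D^\W_\xi$ of the functions which are continuous on a $\bDelta^0_\xi$-partition. The following Corollary answers Question 2 of that paper.

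\begin{corollary}[$\BP+\DCR$]
For every $1\leq\xi<\omega_1$, $\AD^\W_\xi$ implies $\AD^\W$.
\end{corollary}

\begin{proof}
The axiom $\AD^\W_\xi$ implies $\SLO^{\D^\W_\xi}$ (see \cite[Section 6]{mrgames}), hence $\SLO^\Bor$, hence $\SLO^\W$ by Theorem \ref{thmmain}. Under $\BP+\DCR$ the last principle implies $\AD^\W$, by Andretta's theorem \cite{andrettaequiv}.
\end{proof}

The unrestricted principles contradict the Axiom of Choice. Our argument is local, however, so it also gives information in $\ZFC$, with no loss in projective complexity.

\begin{corollary}
Let $\F$ be a set of reductions and $\bGamma$ a pointclass. Then $\SLO^\F(\bGamma)$ is equivalent to $\AD^\Lp(\bGamma)$ in each of the following cases:
\begin{enumerate}[i)]
\item $\F\subseteq\Abs$, and $\bGamma$ is one of $\bSigma^1_n$, $\bPi^1_n$, $\bDelta^1_n$ for some $n\geq2$;
\item $\F\subseteq\D_\xi$ for some $\xi<\omega_1$, and $\bGamma$ is closed under Borel preimages.
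\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{thmtransfer}.\textit{i)}. In the first case use Theorem \ref{thmlifting}, since these pointclasses are closed under preimages by functions with $\bDelta^1_2$ graph. In the second case use Corollary \ref{corbounded}.
\end{proof}

The embedding also shows that the hypotheses of the structure theorem in \cite{mramenable} are necessary. Recall that $F\subseteq{}^\omega2$ is a \emph{flip-set} if changing any single digit of any point of ${}^\omega2$ changes its membership in $F$. The axiom $\NFS$ says that there are no flip-sets.

\begin{corollary}[$\DCR$]
Let $\F\subseteq\Abs$ be a set of reductions. The following are equivalent:
\begin{enumerate}[i)]
\item $\SLO^\F$ holds and $\leq_\F$ is well-founded;
\item $\SLO^\Lp+\NFS$.
\end{enumerate}
\end{corollary}

\begin{proof}
That \textit{ii)} implies \textit{i)} is contained in \cite[Theorem 3.1]{mramenable}. Assume \textit{i)}. Theorem \ref{thmmain} gives $\SLO^\Lp$, and shows that $\leq_\Lp$ has no infinite strictly descending sequence.

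Suppose that $F$ is a flip-set. Let $F_n$ be the set of those $x\in\RR$ such that the sequence consisting of $n$ zeros followed by the parities of the digits of $x$ belongs to $F$. Then
\[
x\in F_{n+1}\iff0\conc x\in F_n\iff1\conc x\notin F_n,
\]
so $F_{n+1}\leq_\Lp F_n$. If some $\ell\in\Lp$ reduced $F_n$ to $F_{n+1}$, the contraction $x\mapsto1\conc\ell(x)$ would reduce $F_n$ to $\neg F_n$. This is impossible at its fixed point. Hence the $F_n$ form a strictly descending sequence, a contradiction.
\end{proof}

\section{Larger sets of reductions}\label{secbeyond}

Lemma \ref{lemmageneric} depends on absoluteness, and we have no substitute for it when $\F$ is arbitrary. A lifting can still be obtained if the sets definable from $\F$ are known to be determined. The construction is an infinite composition of strategies, as in the Martin--Monk proof that the Wadge order is well-founded (see \cite[21.15]{kechris}).

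\begin{proposition}\label{propinner}
Let $N$ be an inner model of $\ZF+\AD$ which contains all the reals. Suppose that $N$ contains a surjection $p\mapsto f_p$ of $\RR$ onto $\F\subseteq{}^\RR\RR$. Then $\F$ has a lifting. In particular, $\SLO^\F$ implies $\AD^\Lp$.
\end{proposition}

\begin{proof}
Work in $N$, and let $\sigma_c$ be the strategy for $\pI$ coded by the real $c$, regarded as a contraction. There is a unique $\Omega\colon\RR\to\RR$ such that
\[
\Omega(c\oplus p)=\sigma_c\bigl(\Omega(f_p(c\oplus p))\bigr)\quad\text{for all }c,p\in\RR.
\]
Indeed, the $n$-th digit of the right-hand side depends only on the first $n$ digits of a value of $\Omega$. So the equation defines the functions $u\mapsto\Omega(u)(n)$ by recursion on $n$.

Fix $p$, and let $C=\{(\Omega(u),\Omega(f_p(u)))\mid u\in\RR\}$. For every $c$, taking $u=c\oplus p$ gives a run which follows $\sigma_c$ and lies in $C$. Thus $\pI$ has no winning strategy in $G(C)$. By $\AD$, player $\pII$ has one, and it is a function $\ell\in\Lp$ satisfying \eqref{eqlifting} for $f_p$. Since $N$ contains all the reals, \eqref{eqlifting} also holds in $V$. The last assertion follows from Theorem \ref{thmtransfer}.
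\end{proof}

Kechris \cite{kechrisstrategies} proved in $\ZF+\DC+V=L(\RR)$ that $\AD(\F)$ implies $\AD$ whenever $\F$ is a surjective image of $\RR$. We can now move the hypothesis about $L(\RR)$ from the universe to the class of strategies.

\begin{corollary}[$\DCR$]
Suppose that $L(\RR)$ contains a surjection of $\RR$ onto $\F\subseteq{}^\RR\RR$, as happens when $\F$ is the set of all projective functions. Then $\AD(\F)$ implies $\AD$.
\end{corollary}

\begin{proof}
The model $L(\RR)$ satisfies $\DC$. It also satisfies $\AD(\F)$, because it contains $\F$ and all the reals. By Kechris' theorem it satisfies $\AD$. Hence $\F$ has a lifting by Proposition \ref{propinner}, and Theorem \ref{thmtransfer}.\textit{ii)} gives $\AD$ in $V$.
\end{proof}

We do not know whether every restriction on $\F$ can be dropped.

\begin{question}
Assume $\DCR$ and let $\F$ be an arbitrary set of reductions. Does $\SLO^\F$ imply $\AD^\Lp$? Does $\AD(\F)$ imply $\AD$?
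\end{question}

\end{document}
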